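\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DG}{\Delta\mathbf{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SI}{\Sigma^\infty_+}
\newcommand{\THG}{\mathrm{TH}\mathbf{G}}
\newcommand{\TG}{\mathrm{T}\mathbf{G}}
\newcommand{\Assoc}{\mathrm{Assoc}}
\newcommand{\Pin}{\mathrm{Pin}}
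\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}

\title[Topological $\DG$-homology of loop spaces]{A short proof of the loop space formula\\ for topological $\DG$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angelini-Knoll, Merling and P\'eroux showed that quaternionic topological Hochschild homology takes a loop space with twisted $C_4$-action to a twisted free loop space, compatibly with the action of $\Pin(2)$. We give a short proof, by recognizing the bar construction as the \v Cech nerve of the inclusion of based loops into twisted free loops. The argument needs no delooping theorem and no presentation of the quaternionic category, and it applies to every self-dual crossed simplicial group. We also give a brief construction of the homology theories themselves.
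\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Goodwillie \cite{Goo85} and Burghelea--Fiedorowicz \cite{BF86} proved in the 1980s that the cyclic bar construction on the loop space of a connected space $X$ is a model for the free loop space $\cL X$ with its circle action. Loday \cite{Lod87} then studied dihedral and quaternionic homology, where $O(2)$ and $\Pin(2)$ take the place of the circle, and Dunn \cite{Dun89} related these theories to mapping spaces. The dihedral case returned in the computation of Real topological Hochschild homology of spherical group rings \cite{Hog16,DMPR21,HHKWZ}.

The cyclic, dihedral and quaternionic categories are crossed simplicial groups in the sense of Fiedorowicz--Loday \cite{FL91} and Krasauskas \cite{Kra87}. A crossed simplicial group $\DG$ determines a topological group $\GG=|\mathbf G_\bullet|$, a discrete group $K=\Aut([0])$, and a parity $\lambda\colon K\to\{\pm1\}$. In a twisted $K$-action on a ring, the odd elements reverse the multiplication \cite{DK15}. Angelini-Knoll, Merling and P\'eroux constructed the following invariants of ring spectra with such an action \cite[\S4]{AMP}; see \cite{ACGMP} for later developments.

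\begin{thmx}\label{A}
Let $\DG$ be a crossed simplicial group. A ring spectrum $R$ with twisted $K$-action has a natural bar construction $[n]\mapsto R^{\wedge(n+1)}$, a functor on $\DG$ whose colimit is denoted $\TG^+(R)$. If $\DG$ is self-dual, the realization $\THG(R)$ of the corresponding functor on $\DG^\op$ has a natural $\GG$-action, and $\THG(R)_{h\GG}\simeq\TG^+(R)$.
\end{thmx}

Their main computation \cite[\S5]{AMP} concerns a pointed $K$-space $X$ and its loop space $\Omega^\lambda X$, on which odd elements also reverse the direction of loops. It consists of the three special cases in the next theorem. We let $\GG$ act on $\Map^K(\GG,X)$ by right translation in the source.

\begin{thmx}\label{B}
Let $\DG$ be a self-dual crossed simplicial group. There is an isomorphism $\iota$ from $K$ onto the subgroup of vertices of $\GG$ such that, for all connected pointed $K$-spaces $X$,
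\[
\THG(\SI\Omega^\lambda X)\simeq\SI\Map^K(\GG,X)
\]
as spectra with left $\GG$-action, naturally in $X$. In the cyclic and dihedral cases the right side is $\SI\cL X$, with its action of $S^1$ or $O(2)$. In the quaternionic case $K=C_4=\gen t$, and we obtain a $\Pin(2)$-equivariant equivalence
\[
\mathrm{THQ}(\SI\Omega^\lambda X)\simeq\SI\cL^\tau X,\qquad
\cL^\tau X=\{\gamma\colon[0,1]\to X\mid\gamma(1)=t^2\gamma(0)\}.
\]
\end{thmx}

The proof has two steps. Consider the singular simplices of $\Map^K(\GG,X)$ whose vertices are based maps. They form a \v Cech nerve, so evaluation identifies their realization with $\Map^K(\GG,X)$, and evaluation is visibly equivariant. Next, such an $n$-simplex is a pointed $K$-map to $X$ from a space equivalent to a wedge of circles. The same is true of an $n$-simplex of the bar construction. To compare the two diagrams, with all their coherences, it is therefore enough to compare two diagrams of free groups.

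The classical proof in the cyclic case maps the cyclic bar construction of a group $M$ to $\cL BM$ and compares two fiber sequences, using $M\simeq\Omega BM$; see \cite[\S7.3]{Lod92}. The proof in \cite{AMP} develops $\infty$-categories with twisted action and their induction functors, builds categorical models of $S^1$, $O(2)$ and $\Pin(2)$, the last by edgewise subdivision, and passes through three unstable homology theories and the equivariant recognition principle of \cite{SW03}. None of these steps is needed here. The only theorem on crossed simplicial groups behind our general formula is the one that defines the $\GG$-action.

Several ingredients have earlier sources. The singular functor of Lemma~\ref{cech}, without the condition on vertices, is that of Dwyer--Hopkins--Kan \cite{DHK85} in the cyclic case. Modelling a loop space by simplices with based vertices belongs to Segal's approach to delooping \cite{Seg74}. Our spaces $P^n$ do the job of the categorical circles of \cite{AMP}. Maps with ordered fibers are used as in Pirashvili--Richter \cite{PR02}, and Proposition~\ref{V} reformulates a result of \cite[\S2]{AMP} that builds on Dyckerhoff--Kapranov \cite{DK15}.

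\subsection{Outline}
Sections~\ref{sec:csg} and~\ref{sec:twisted} fix the definitions. Theorem~\ref{A} is proved in Section~\ref{sec:bar}, and Theorem~\ref{B} in Section~\ref{sec:loops}. No result of \cite{AMP} is assumed.

\subsection{Conventions}
As in \cite{AMP}, group actions are understood in the Borel sense, so equivalences are detected on underlying objects. Colimits and coends are formed in $\infty$-categories. Topological spaces are compactly generated.

\section{Crossed simplicial groups}\label{sec:csg}

This section collects the notation and the facts we need from \cite{FL91}.

\begin{defin}
A \emph{crossed simplicial group} is a category $\DG$ containing $\Delta$, with the same objects, in which each morphism is uniquely an automorphism followed by a morphism of $\Delta$. It is \emph{self-dual} if it comes with an equivalence $\cI\colon\DG^\op\to\DG$.
\end{defin}

We write $\Hom$ and $\Aut$ for morphisms and automorphisms in $\DG$, and put $K=\Aut([0])$. Let $p_n\colon[n]\to[0]$ and $v_0,\dots,v_n\colon[0]\to[n]$ be the evident morphisms of $\Delta$. Unique factorization gives the following facts.
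\begin{itemize}
\item The set $V[n]=\Hom([0],[n])$ is a free right $K$-set on $v_0,\dots,v_n$.
\item The map $g\mapsto p_ng$ is a bijection $\Aut([n])\to\Hom([n],[0])$. A morphism $w\colon[m]\to[n]$ lies in $\Delta$ if and only if $p_nw=p_m$.
\item The equation $kp_n=p_nk_n$ defines an injective homomorphism $k\mapsto k_n$ from $K$ to $\Aut([n])$.
\end{itemize}
Since $p_1k_1v_i=k$, either $k_1v_i=v_ik$ for $i=0,1$, or $k_1v_i=v_{1-i}k$ for $i=0,1$. We call $k$ \emph{even} or \emph{odd} accordingly. This defines the \emph{parity} $\lambda\colon K\to\{\pm1\}$. Counting orbits in $V[n]$ shows that $[m]$ is a retract of $[n]$ exactly when $m\le n$. Hence any duality satisfies $\cI[n]=[n]$.

Let $P^n$ be the realization of the simplicial set $\Hom(-,[n])$. It is functorial in $[n]\in\DG$, and its set of vertices is $V[n]$. By definition $\GG=P^0$. The group $\Aut([n])$ permutes $V[n]/K=\{0,\dots,n\}$, so it acts affinely on the topological simplex $\Delta^n$.

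\begin{thm}[{\cite[Proposition~5.1 and Theorem~5.3]{FL91}}]\label{FL}
The space $\GG$ is a topological group, and it acts naturally on the realization of any functor $Y\colon\DG^\op\to\mathrm{Set}$. Both the product and the action are given by
\[
[p_mg,\xi]\cdot[y,g\xi]=[g^*y,\xi]\qquad(g\in\Aut([m]),\ y\in Y_m,\ \xi\in\Delta^m).
\]
The map $\GG\times\Delta^n\to P^n$, $(\gamma,\xi)\mapsto\gamma\cdot[\id,\xi]$, is a homeomorphism.
\end{thm}

In particular the vertices form a subgroup $G_0=K^\op$ of $\GG$, and the vertices of $P^n$ are the $G_0$-translates of those of $\Delta^n$. Let $k*(-)$ denote the action of the vertex $k^{-1}$. On an $m$-simplex $y$ of $P^n$ it is
\begin{equation}\label{star}
k*[y,\xi]=[yk_m^{-1},k_m\xi].
\end{equation}
This left action makes $P^n$ a free $K$-CW complex.

\begin{exm}[\cite{Lod87,Dun89,FL91}]\label{three}
The cyclic, dihedral and quaternionic categories are self-dual. Their pairs $(\GG,K)$ are $(S^1,1)$, $(O(2),C_2)$ and $(\Pin(2),C_4)$.
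\end{exm}

\section{Twisted actions}\label{sec:twisted}

In this section $\lambda\colon K\to\{\pm1\}$ is any homomorphism. We express twisted actions in terms of free $K$-sets, and then describe loop spaces in these terms.

\begin{defin}
The objects of the category $\cA_\lambda$ are the free right $K$-sets with finitely many orbits. A morphism is a $K$-map $f$ with a linear order on each fiber, such that multiplication by $k$ from $f^{-1}(v)$ to $f^{-1}(vk)$ preserves the order for even $k$ and reverses it for odd $k$. The fibers of a composite are ordered lexicographically. Disjoint union makes $\cA_\lambda$ symmetric monoidal.
\end{defin}

A morphism $K^{\sqcup r}\to K$ amounts to $r$ labels in $K$, namely the images of the identity elements, and an ordering of the $r$ summands, read off from the fiber over $1$. Composing with $k\colon K\to K$ multiplies the labels by $k$ and reverses the ordering if $k$ is odd. This is the definition of the semidirect product operad $\Assoc\rtimes K$ of \cite[Definition~2.1]{SW03}. Every morphism is a disjoint union of such operations, so $\cA_\lambda$ is the symmetric monoidal envelope of this operad. Algebras over an operad are symmetric monoidal functors out of its envelope \cite[Proposition~2.2.4.9]{HA}, which gives the following form of the definition.

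\begin{defin}
An \emph{algebra with twisted $K$-action} in a symmetric monoidal $\infty$-category $\cC$ is an algebra over $\Assoc\rtimes K$, that is, a symmetric monoidal functor $R\colon\cA_\lambda\to\cC$. Its underlying object is $R(K)$.
\end{defin}

\begin{rem}
The bar construction of \cite{AMP} takes this operadic structure as input. That paper also describes twisted actions as homotopy fixed points for the action of $K$ on $\mathrm{Alg}(\cC)$ through $R\mapsto R^\op$. We do not need this description, but here is a comparison. Such fixed points are the functors $K\ltimes\Assoc^\otimes\to\cC^\otimes$ over $\mathrm{Fin}_*$ that preserve inert morphisms. Define $K\ltimes\Assoc^\otimes\to(\Assoc\rtimes K)^\otimes$ by sending $(\beta,k)$ to $\beta$ with every input labelled $k$. This functor preserves inert morphisms and is an isomorphism over $\gen1$. Each active morphism of the target is, up to an automorphism of its source, the image of a cartesian morphism $(\beta,1)$. Under these conditions restriction is an equivalence on algebras \cite[Theorem~2.3.3.23(1)]{HA}.
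\end{rem}

\begin{exm}[Loop spaces]\label{loops}
For $S\in\cA_\lambda$, let $F(S)$ be the free group on symbols $\gen s$, $s\in S$, with the $K$-action $k\cdot\gen s=\gen{sk^{-1}}^{\lambda(k)}$. A morphism $f\colon S\to T$ induces a homomorphism $F(T)\to F(S)$ taking $\gen v$ to the ordered product of the generators in $f^{-1}(v)$. This is equivariant because inversion reverses products, and it makes $F$ a contravariant functor.

Let $X$ be a pointed $K$-space, and let $S^\lambda$ be the circle on which odd elements act by reflection. The twisted action on $\Omega^\lambda X=\Map_*^K(K_+\wedge S^\lambda,X)$ is induced by pinching and reflecting circles, that is, by maps between the $K$-spaces $S_+\wedge S^\lambda\simeq BF(S)$. On fundamental groups these are the maps just described. Now $\pi_1$ is an equivalence from the $\infty$-category of pointed connected aspherical spaces to the category of groups. Thus a coherent diagram of such spaces is determined by its diagram of fundamental groups, and the algebra $\Omega^\lambda X$ is the functor
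\[
S\longmapsto\Map_*^K(BF(S),X).
\]
Here the mapping space is that of the $\infty$-category of pointed $K$-spaces.
\end{exm}

\section{Topological homology of rings with twisted action}\label{sec:bar}

We return to a crossed simplicial group $\DG$. To define the bar construction, we order the fibers of the maps $V[m]\to V[n]$ by means of the edges that they collapse.

\begin{prop}\label{V}
The functor $V=\Hom([0],-)$ lifts to a functor $V\colon\DG\to\cA_\lambda$.
\end{prop}

\begin{proof}
Let $f\colon[m]\to[n]$ and $v\in V[n]$. For $u,u'\in V[m]$ over $v$, write $u\le u'$ if there is a morphism $a\colon[1]\to[m]$ with
\[
av_0=u,\qquad av_1=u',\qquad fa=vp_1.
\]
To see that this is a linear order, we may replace $(f,v)$ by $(gfh,gv)$ for automorphisms $g$ and $h$. The choice $g=(p_nv)_n^{-1}$ puts $v$ in $\Delta$, and a suitable $h$ then puts $f$ in $\Delta$. Now any $w\colon[l]\to[m]$ with $fw=vp_l$ satisfies $p_mw=p_nfw=p_l$, so it lies in $\Delta$. The fiber is therefore a subset of $\{v_0,\dots,v_m\}$ with its usual order.

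If $a$ witnesses $u\le u'$, then $ak_1$ witnesses $uk\le u'k$ for even $k$, and $u'k\le uk$ for odd $k$. Finally, consider a composite $f'f$. A witness of $u\le u'$ for $f$ is also one for $f'f$. A witness $a$ of $u\le u'$ for $f'f$ gives the witness $fa$ of $fu\le fu'$ for $f'$. Hence the order for $f'f$ is the lexicographic one.
\end{proof}

On $\Delta$, the functor $V$ gives the usual orders. On an automorphism $g$, it gives the permutation and the labels defined by $gv_i=v_jk$. It is thus the functor used in \cite[\S4.1]{AMP}, and the next construction is the one given there.

\begin{const}
For an algebra $R$ with twisted $K$-action, put $B^\bullet(R)=R\circ V$. If $\DG$ is self-dual, put $B_\bullet(R)=R\circ V\circ\cI$. For a functor $Y$ from $\DG^\op$ to spaces or spectra, put
\[
|Y|=\int^{[n]\in\DG}P^n\otimes Y_n,
\]
with $\GG$ acting through $P^n$. This extends the action of Theorem~\ref{FL} from representable functors by colimits. For a ring spectrum $R$, define $\TG^+(R)=\colim_{\DG}B^\bullet(R)$ and, in the self-dual case, $\THG(R)=|B_\bullet(R)|$.
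\end{const}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $V[n]$ has $n+1$ orbits, $B^n(R)\simeq R^{\wedge(n+1)}$. Since $P^n\simeq\colim_{[m]\in\Delta^\op}\Hom([m],[n])$, the co-Yoneda lemma identifies the underlying object of $|Y|$ with the usual realization $\colim_{\Delta^\op}Y$. By Theorem~\ref{FL}, $(P^n)_{h\GG}$ is contractible, so $|Y|_{h\GG}\simeq\colim_{\DG^\op}Y$. For $Y=B_\bullet(R)$ this is $\TG^+(R)$, because $\cI$ is an equivalence.
\end{proof}

\section{Topological \texorpdfstring{$\DG$}{Delta G}-homology of loop spaces}\label{sec:loops}

We now carry out the two steps described in the introduction, and deduce Theorem~\ref{B}.

\subsection{Simplices with restricted vertices}
The first step does not involve the duality.

\begin{lem}\label{cech}
Let $Z$ be a $\GG$-space, and let $U\subset Z$ be a $G_0$-invariant subspace meeting every path component. Let $Y_n$ be the space of $\GG$-maps $P^n\to Z$ that take all vertices into $U$. Then evaluation $|Y|\to Z$ is an equivalence of spaces with $\GG$-action.
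\end{lem}

\begin{proof}
The evaluation maps $P^n\times Y_n\to Z$ are equivariant and compatible with $\DG$, so they define a $\GG$-map $|Y|\to Z$. We may now forget the action and restrict to $\Delta$. By Theorem~\ref{FL},
\[
Y_n=Z^{\Delta^n}\times_{Z^{n+1}}U^{n+1}.
\]
This is a homotopy pullback, and the constant simplices give an equivalence $Z\simeq Z^{\Delta^n}$ compatible with evaluation. So $Y$ is the homotopy \v Cech nerve of $U\to Z$. Colimits of spaces commute with base change. Hence the homotopy fiber of $|Y|\to Z$ at $z$ is the realization of $[n]\mapsto E^{n+1}$, where $E$ is the homotopy fiber of $U\to Z$ at $z$. By hypothesis $E$ has a point. This point gives an extra degeneracy, so the realization is contractible.
\end{proof}

\subsection{Two diagrams of free groups}
Assume that $\DG$ is self-dual. Let $W^n=P^n/V[n]$ be the space obtained by collapsing all the vertices to a point, and let $F_n=F(V(\cI[n]))$. Both are covariant in $[n]\in\DG$.

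For $\varepsilon\colon[n]\to[0]$, we abbreviate the generator $\gen{\cI\varepsilon}$ of $F_n$ to $\gen\varepsilon$. Let $\kappa$ be the automorphism $k\mapsto\cI(k)^{-1}$ of $K$. For $a\colon[m]\to[n]$ and $\varepsilon\colon[m]\to[0]$, the definitions in Example~\ref{loops} become
\begin{equation}\label{F}
a_*\gen\varepsilon=\prod_{\eta a=\varepsilon}\gen\eta,\qquad
\kappa(k)\cdot\gen\varepsilon=\gen{k\varepsilon}^{\lambda(\kappa k)}.
\end{equation}
We will not need to know the order of the factors.

In the cyclic case, $P^n$ is equivalent to a circle with $n+1$ marked points, and the generators $\gen\varepsilon$ correspond to the arcs between them. The isomorphism below records the arcs that a path traverses.

\begin{prop}\label{pi1}
The spaces $W^n$ are connected and aspherical. There is an isomorphism $\iota\colon K\to G_0$ such that, with $K$ acting on $W^n$ through $\iota$, there are $K$-equivariant isomorphisms $\Phi\colon\pi_1W^n\to F_n$ natural in $[n]\in\DG$.
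\end{prop}

\begin{proof}
By duality, $K$ acts freely on $\Hom([n],[0])$ by postcomposition, with $n+1$ orbits. For $n=1$, one orbit consists of the degenerate edges $kp_1$. Choose $e=p_1h$ in the other, where $h\in\Aut([1])$. The subgroup $\{k_1\mid k\in K\}$ of $\Aut([1])$ has index two, so conjugation by $h$ defines an automorphism $\alpha$ of $K$ with
\begin{equation}\label{alpha}
ek_1=\alpha(k)e.
\end{equation}

Put $e_0=p_n$. For $1\le l\le n$, let $e_l\colon[n]\to[0]$ be the surjection $[n]\to[1]$ in $\Delta$ that jumps between $l-1$ and $l$, followed by $e$. Let $a_{ij}\colon[1]\to[n]$ be the edge from $i$ to $j$ in $\Delta$. Then $e_la_{ij}$ equals $e$ if $i<l\le j$, and is degenerate otherwise. So $e_0,\dots,e_n$ lie in distinct orbits, and hence represent all of them. It follows from \eqref{F} that
\begin{equation}\label{edge}
(a_{ij})_*\gen e\ \text{ is the product of }\ \gen{e_{i+1}},\dots,\gen{e_j}\ \text{ in some order.}
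\end{equation}

\emph{The homomorphism.}
The group $\pi_1W^n$ is generated by the classes $[a]$ of the edges $a\colon[1]\to[n]$ in $\DG$. The relations say that degenerate edges are trivial and that $[\sigma a_{02}]=[\sigma a_{01}][\sigma a_{12}]$ for each $\sigma\colon[2]\to[n]$. In $F_2$, the element $(a_{02})_*\gen e$ is $\gen{e_1}\gen{e_2}$ or $\gen{e_2}\gen{e_1}$. Put $c=\gen e$ in the first case and $c=\gen e^{-1}$ in the second. In either case \eqref{edge} gives
\[
(p_1)_*c=1,\qquad(a_{02})_*c=(a_{01})_*c\cdot(a_{12})_*c.
\]
Thus $\Phi[a]=a_*c$ defines a homomorphism, and it is natural in $\DG$ by its form.

\emph{Equivariance.}
Let $\theta=\kappa\alpha$. By \eqref{star} we have $k*[a]=[ak_1^{-1}]^{\lambda(k)}$. By \eqref{F} and \eqref{alpha} we have $(k_1^{-1})_*\gen e=\gen{\alpha(k)e}=(\theta(k)\cdot\gen e)^{\lambda(\theta k)}$. Therefore
\[
\Phi(k*[a])=\bigl(\theta(k)\cdot\Phi[a]\bigr)^{\lambda(k)\lambda(\theta k)}
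\]
for every edge $a$. If the exponent were $-1$, applying this to $[a_{02}]=[a_{01}][a_{12}]$ would show that $\gen{e_1}$ and $\gen{e_2}$ commute in $F_2$. So the exponent is $1$, and $\Phi$ is equivariant when $\iota(k)$ is the vertex $(\theta^{-1}k)^{-1}$.

\emph{Bijectivity.}
The simplices $ke_l$ are degenerate for $n\ge2$, so $\GG$ is a graph. By \eqref{star} and \eqref{alpha}, $K$ permutes its edges simply transitively. Let $L\subset\Delta^n$ be the union of the edges $a_{i-1,i}$, or the single vertex if $n=0$. The graph
\[
\Gamma=(\GG\times\{v_0\})\cup(G_0\times L)\subset\GG\times\Delta^n\cong P^n
\]
is a subcomplex containing all vertices. Both $\Gamma$ and $P^n$ deformation retract onto $\GG\times\{v_0\}$. So $W^n$ is equivalent to the wedge of circles $\Gamma/V[n]$, and $\pi_1W^n$ is free on the $K$-translates of
\[
[v_0e],\ [a_{01}],\ \dots,\ [a_{n-1,n}].
\]
On the other side, $F_n$ is free on the $K$-translates of $\gen{e_0},\dots,\gen{e_n}$. By \eqref{edge}, $\Phi[a_{i-1,i}]=\gen{e_i}^{\pm1}$. The equation $\eta v_0e=e$ has exactly one solution in the orbit of $e_0$, namely $e_0$. So $\Phi[v_0e]=w\gen{e_0}^{\pm1}w'$, where $w$ and $w'$ are words in the translates of $\gen{e_1},\dots,\gen{e_n}$. By equivariance, $\Phi$ is a triangular substitution of bases, and hence an isomorphism.
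\end{proof}

\subsection{The loop space formula}

\begin{proof}[Proof of Theorem~\ref{B}]
Represent $X$ by a pointed topological space with $K$-action, and let $K$ act on $\GG$ through $\iota$. Put $Z=\Map^K(\GG,X)$. Evaluation at the identity, $Z\to X$, is restriction to the $K$-subcomplex $G_0$, so it is a fibration. Its fiber $U$ over the base point is $G_0$-invariant, and meets every path component because $X$ is connected.

A $\GG$-map $P^n\to Z$ is the same as a $K$-map $P^n\to X$. The diagram of Lemma~\ref{cech} is therefore $Y_n=\Map_*^K(W^n,X)$. This is also the derived mapping space, since $W^n$ is built from its base point by attaching free $K$-cells. Proposition~\ref{pi1} gives an equivalence $W^\bullet\simeq BF_\bullet$ of $\DG$-diagrams of pointed $K$-spaces. So $Y\simeq B_\bullet(\Omega^\lambda X)$ by Example~\ref{loops}, and Lemma~\ref{cech} gives
\[
|B_\bullet(\Omega^\lambda X)|\simeq|Y|\simeq\Map^K(\GG,X)
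\]
as $\GG$-spaces, naturally in $X$. The functor $\SI$ is symmetric monoidal and preserves colimits, so it commutes with $B_\bullet$ and with realization. This proves the general formula.

It remains to read off the cases of Example~\ref{three}. The cyclic case is immediate. In the other two, let $t$ generate $K$. The vertices meet every component of $\GG$, so $\iota(t)$ lies outside the identity component $S^1$. The other component is a single conjugacy class, since $zgz^{-1}=z^2g$ for $z\in S^1$ and $g\notin S^1$. Conjugating $\iota$ by $z$ changes $\Map^K(\GG,X)$ by the $\GG$-homeomorphism $f\mapsto f(z^{-1}\,\cdot\,)$. We may thus assume that $\iota(t)$ is the standard reflection in $O(2)$, or the quaternion $j\in\Pin(2)$.

Restriction to $S^1$ identifies $\Map^{C_2}(O(2),X)$ with $\cL X$. It identifies $\Map^{C_4}(\Pin(2),X)$ with the space of maps $f\colon S^1\to X$ such that $f(-z)=t^2f(z)$, and this is $\cL^\tau X$ by way of $\gamma(s)=f(e^{\pi is})$. These are the identifications that define the actions on $\cL X$ and $\cL^\tau X$ in \cite[\S5.2]{AMP}.
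\end{proof}

\begin{rem}
A separate formula, for the twisted symmetric homology $\mathrm T\varphi$ of a group $G$ with parity $\varphi$, appears in \cite[\S6]{AMP}. It concerns a category that is not self-dual, and we do not treat it. We note that its stated form, $\mathrm T\varphi(\SI\Omega^\varphi X)\simeq(\SI\Omega QX)_{hG}$, needs a correction. The left side is a colimit over the category of nonempty objects of $\cA_\varphi$, and the natural maps $S\to S\sqcup G\leftarrow G$ contract this category. For $X$ a point, the left side is thus the sphere spectrum, while the right side is $\SI BG$.
\end{rem}

\end{document}
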